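\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\WW}{\mathbb W}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\pd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\nS}{\nabla_\Sigma}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Two-Phase Flows with Phase Transitions]
{A Short Proof of Local Well-Posedness for\\ Two-Phase Flows with Phase Transitions\\ and Equal Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

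\begin{abstract}
The local existence and uniqueness theorem of Pr\"uss, Shibata, Shimizu and Simonett for incompressible two-phase flows with phase transitions is proved under its original hypotheses and in its original regularity class. The maximal regularity theory for the Stefan problem with surface tension is not used. Instead, a one-dimensional thermal boundary layer reduces the Stefan and Gibbs-Thomson laws to a scalar equation of order one half in time. This equation is solved by two ordinary heat equations, the second of which has the normal variable as its time. The only two-phase results quoted concern the linear heat and Stokes equations with a fixed interface.
\end{abstract}

\maketitle

\section{Introduction}
Two incompressible phases of density one fill a bounded domain $\Omega\subset\R^n$, where $n\ge2$ and $\pd\Omega\in C^{3-}$. At time $t$ they occupy open sets $\Omega_1(t)$ and $\Omega_2(t)$, separated by a closed hypersurface $\Gamma(t)=\pd\Omega_1(t)\subset\Omega$. We write $\nu_\Gamma$ for the unit normal pointing into $\Omega_2(t)$, $V_\Gamma$ for the normal velocity, $H_\Gamma=-\dv_\Gamma\nu_\Gamma$ for the curvature, and $\jump{f}=f_2-f_1$ for jumps. The velocity $u$, the pressure $\pi$ and the temperature $\theta>0$ obey
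\begin{equation}\label{P}
\left\{\begin{aligned}
\pd_tu+u\cdot\nabla u-\dv T=0,\quad \dv u&=0&&\text{in }\Omega\setminus\Gamma(t),\\
\kappa(\theta)(\pd_t\theta+u\cdot\nabla\theta)-\dv(d(\theta)\nabla\theta)-T:\nabla u&=0&&\text{in }\Omega\setminus\Gamma(t),\\
u=0,\quad\pd_\nu\theta&=0&&\text{on }\pd\Omega,\\
\jump{u}=0,\quad\jump{\theta}=0,\quad\jump{T\nu_\Gamma}+\sigma H_\Gamma\nu_\Gamma&=0&&\text{on }\Gamma(t),\\
\jump{d(\theta)\pd_\nu\theta}-l(\theta)(V_\Gamma-u\cdot\nu_\Gamma)&=0&&\text{on }\Gamma(t),\\
\jump{\psi(\theta)}+\sigma H_\Gamma&=0&&\text{on }\Gamma(t),
\end{aligned}\right.
\end{equation}
with initial values $(u_0,\theta_0,\Gamma_0)$. Here $T=2\mu(\theta)D(u)-\pi I$, where $D(u)$ is the symmetric part of $\nabla u$, and $\sigma>0$ is constant. The viscosity $\mu$, the conductivity $d$ and the free energy $\psi$ depend on the phase. The heat capacity is $\kappa(\theta)=-\theta\psi''(\theta)$ and the latent heat is $l(\theta)=\theta\jump{\psi'(\theta)}$. The last two equations are the \emph{Stefan law}, in which the phase flux $j=u\cdot\nu_\Gamma-V_\Gamma$ has been substituted, and the \emph{Gibbs-Thomson law}.

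Local well-posedness of \eqref{P} in $L_p$, $p>n+2$, is the main theorem of Pr\"uss, Shibata, Shimizu and Simonett \cite[Theorem 6.1]{PSSS}. These authors observe that the linearization is triangular, with a Stefan block and a Stokes block. The Stefan block is taken from Pr\"uss, Simonett and Zacher \cite{PSZ}. Its boundary symbol is not homogeneous under any scaling, and its treatment rests on the half-space analysis of Escher, Pr\"uss and Simonett \cite{EPS} and on the theory of boundary conditions of relaxation type of Denk, Pr\"uss and Zacher \cite{DPZ}. For the nonlinear estimates, \cite{PSSS} refers to \cite{PSZ} and to K\"ohne, Pr\"uss and Wilke \cite{KPW}. The monograph of Pr\"uss and Simonett \cite{PS} develops this approach in full. We know of no other proof of the theorem.

Our aim is a proof that keeps the triangular structure but needs neither this theory of the Stefan block nor those nonlinear estimates. The idea is visible in the boundary symbol. With all constants equal to one and $\operatorname{Re}\lambda>0$, it is
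\[
\lambda+|\xi|^2\sqrt{\lambda+|\xi|^2}
=\sqrt{\lambda+|\xi|^2}\,\big(\sqrt\lambda+|\xi|^2+O(|\xi|)\big).
\]
The first factor belongs to the ordinary transmission problem for the heat equation. The second is $\pd_t^{1/2}-\Delta$, up to a term of lower order. Lemmas \ref{half} and \ref{layer} carry out this factorization directly on the curved interface, with no symbols and no partition of unity.

Three choices then shorten the nonlinear part. We freeze the coefficients at $\Gamma_0$ itself, so the derivatives of the initial height need not be small. We use the Piola transform, so the velocity stays solenoidal and no spaces of negative order occur. Finally, we iterate with only three space derivatives of the height and recover the rest afterwards by elliptic regularity. As a result, one application of the product rule handles all nonlinear terms.

Besides Sobolev embeddings, traces and scalar elliptic regularity, we use the four linear results (H), (S), (D) and (M) stated in Section 3. None of them involves a free boundary, surface tension or a phase transition.

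Several devices are borrowed. The change of coordinates is due to Hanzawa \cite{Han}, and the Piola transform was used for free surface flows by Beale \cite{Bea}. Initial values of the height are extended by a semigroup, as in \cite{EPS,DPZ}. It is classical that $\pd_t^{1/2}$ is the Dirichlet-to-Neumann map of the heat equation on a half-line. Lemma \ref{half} is of a type known for time-fractional equations, see Zacher \cite{Zac}; our proof adapts the old reduction of a Robin condition to a Dirichlet condition, see \cite{CJ}. What we believe to be new is the reduction of the Stefan block to that lemma.

Section 2 moves the problem to a fixed domain, and Section 3 treats the linear problem. The theorem is stated in Section 4 and proved in Section 5.

\section{Transformation to a Fixed Domain}
Throughout, $p>n+2$, $\alpha=1-(n+2)/p$, and $J=(0,t_0)$ is bounded. We write $H^k_p$ for Sobolev spaces and $W^s_p=B^s_{pp}$, and we use the same symbols for spaces of vector-valued functions.

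Let $\Sigma\subset\Omega$ be a smooth closed hypersurface with a tubular neighborhood $\{|d_\Sigma|<r_0\}\subset\Omega$. Here $d_\Sigma$ is the signed distance, and $\Pi$ will denote the projection onto $\Sigma$. Fix $\chi\in C_c^\infty(-r_0,r_0)$ with $\chi=1$ near $0$, and put $\delta_0=1/|\chi'|_\infty$. If $h\in C^k(\Sigma)$, $k\ge1$, and $|h|_\infty<\delta_0$, then
\[
\Xi_h(x)=x+\chi(d_\Sigma(x))\,h(\Pi x)\,\nu_\Sigma(\Pi x)
\]
has positive derivative along each normal line. It is therefore a $C^k$-diffeomorphism of $\bar\Omega$, and it maps $\Sigma$ onto $\Gamma_h=\{y+h(y)\nu_\Sigma(y):y\in\Sigma\}$. The curvature of $\Gamma_h$ has the form
\begin{equation}\label{curv}
H(h)=\sa(y,h,\nS h):\nS^2h+\sbb(y,h,\nS h),
\end{equation}
where $\sa$ and $\sbb$ are smooth and $\sa$ is positive definite on $T_y\Sigma$. We call $\Sigma$ a \emph{reference surface} if $\Gamma_0=\Gamma_{h_0}$ with $|h_0|_\infty<\delta_0$. Every closed $C^2$-hypersurface has one; see \cite[Chapter 2]{PS} for these geometric facts. In this section and the next we assume only that $h_0\in C^3(\Sigma)$.

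We abbreviate $\Omega_i=\Omega_i(0)$ and $\nu=\nu_{\Gamma_0}$, and identify functions on $\Gamma_0$ with functions on $\Sigma$ by means of $\Pi$. Set
\begin{align*}
\WW&=H^1_p(J;L_p(\Omega))\cap L_p(J;H^2_p(\Omega\setminus\Gamma_0)),\\
\XX&=W^{1/2-1/2p}_p(J;L_p(\Sigma))\cap L_p(J;W^{1-1/p}_p(\Sigma)),\\
\YY&=W^{1-1/2p}_p(J;L_p(\Sigma))\cap L_p(J;H^1_p(\Sigma)),\\
\EE_h&=W^{3/2-1/2p}_p(J;L_p(\Sigma))\cap W^{1-1/2p}_p(J;H^2_p(\Sigma))\cap L_p(J;H^3_p(\Sigma)).
\end{align*}
As in \cite{PSSS}, a solution of \eqref{P} is an \emph{$L_p$-solution} on $J$ if $\Gamma(t)=\Gamma_{h(t)}$ with $|h|_\infty<\delta_0$ and
\begin{equation}\label{class}
\begin{gathered}
(u,\theta)\circ\Xi_h\in H^1_p(J;L_p(\Omega))\cap L_p(J;H^2_p(\Omega\setminus\Sigma)),\\
\pi\circ\Xi_h\in L_p(J;\dot H^1_p(\Omega\setminus\Sigma)),\qquad\jump{\pi\circ\Xi_h}\in\XX,\\
h\in\EE_h\cap L_p(J;W^{4-1/p}_p(\Sigma)).
\end{gathered}
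\end{equation}
Pressures that differ by a function of $t$ are identified.

The standard embedding and trace theorems give
\begin{equation}\label{emb}
\WW\hookrightarrow C(\bar J;C^{1+\alpha}(\bar\Omega_i)),\qquad
C^1(\Sigma)\hookrightarrow\YY\hookrightarrow\XX\hookrightarrow C(\bar J;C^\alpha(\Sigma)).
\end{equation}
They also show that for $f\in\WW$ the one-sided traces of $f$ and $\nabla f$ on $\Gamma_0$ lie in $\YY$ and $\XX$, respectively. Interpolating halfway between the first two spaces in $\EE_h$, we obtain
\[
\EE_h\hookrightarrow W^{5/4-1/2p}_p(J;H^1_p(\Sigma))\hookrightarrow H^1_p(J;H^1_p(\Sigma)).
\]
Hence every $h\in\EE_h$ satisfies
\begin{equation}\label{hreg}
\pd_th\in\XX,\qquad\nS^2h\in\YY,\qquad h,\nS h\in H^1_p(J;L_p(\Sigma))\cap L_p(J;H^2_p(\Sigma)).
\end{equation}
The embedding $\YY\hookrightarrow\XX$ and the map $h\mapsto(h,\nS h)$ from $\EE_h$ to $\YY$ are \emph{compact}, since each has regularity to spare in both time and space.

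We take $\Omega\setminus\Gamma_0$ as the fixed domain. For $h\in\EE_h$ with $|h|_\infty<\delta_0$ put
\[
\Psi=\Xi_h\circ\Xi_{h_0}^{-1}=\mathrm{id}+\big((h-h_0)\circ\Pi\big)\,\zeta,\qquad
\zeta=(\chi\circ d_\Sigma\circ\Xi_{h_0}^{-1})\,\nu_\Sigma\circ\Pi\in C^3_c(\Omega).
\]
Let $F$ be the Jacobian matrix of $\Psi$ with respect to $x$. Since $h-h_0\in\EE_h$, \eqref{emb} and \eqref{hreg} yield
\begin{equation}\label{Freg}
\begin{gathered}
F,\nabla F,\pd_t\Psi\in C(\bar J\times\bar\Omega),\qquad
\pd_tF,\nabla^2F\in L_p(J\times\Omega),\\
(F,\nabla F)|_{\Gamma_0}\in\YY.
\end{gathered}
\end{equation}
All these quantities are continuous affine functions of $h$. The new unknown $z=(v,q,\vt,h)$ is defined by
\[
u\circ\Psi=\bar u:=(\det F)^{-1}Fv,\qquad \pi\circ\Psi=q,\qquad\theta\circ\Psi=\vt.
\]
Piola's identity gives $\dv v=(\det F)(\dv u)\circ\Psi$. By \eqref{Freg}, $\bar u\in\WW$ if and only if $v\in\WW$. Moreover, $F$ is continuous across $\Gamma_0$, and $F=I$ near $\pd\Omega$. We can therefore build the homogeneous conditions of \eqref{P} into the spaces
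\begin{align*}
\EE_v&=\{v\in\WW:\ \dv v=0,\ \jump{v}=0,\ v=0\text{ on }\pd\Omega\},\\
\EE_q&=\{q\in L_p(J;H^1_p(\Omega\setminus\Gamma_0)):\ \textstyle\int_\Omega q\,dx=0,\ \jump{q}\in\XX\},\\
\EE_\vt&=\{\vt\in\WW:\ \jump{\vt}=0,\ \pd_\nu\vt=0\text{ on }\pd\Omega\}.
\end{align*}
The norm of $\EE_q$ includes $|\jump{q}|_\XX$. Let
\begin{align*}
\EE&=\EE_v\times\EE_q\times\EE_\vt\times\EE_h,\\
\FF&=L_p(J\times\Omega)\times\XX\times L_p(J\times\Omega)\times\XX\times\YY,
\end{align*}
and let $\cO\subset\EE$ be the open set where $\min\vt>0$ and $|h|_\infty<\delta_0$. With
\begin{gather*}
\nabla_h=F^{-\sf T}\nabla,\qquad \nu_h=F^{-\sf T}\nu/|F^{-\sf T}\nu|,\\
D_t=\pd_t+(\bar u-\pd_t\Psi)\cdot\nabla_h,\qquad S=\mu(\vt)(\nabla_h\bar u+[\nabla_h\bar u]^{\sf T}),
\end{gather*}
the remaining equations become $N(z)=0$, where
\begin{equation}\label{N}
\begin{aligned}
N_1(z)&=D_t\bar u-\nabla_h\cdot S+\nabla_hq,\\
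N_2(z)&=-\jump{(S-qI)\nu_h}-\sigma H(h)\nu_h,\\
N_3(z)&=\kappa(\vt)D_t\vt-\nabla_h\cdot(d(\vt)\nabla_h\vt)-S:\nabla_h\bar u,\\
N_4(z)&=\jump{d(\vt)\nabla_h\vt\cdot\nu_h}-l(\vt)(\pd_th\,\nu_\Sigma-\bar u)\cdot\nu_h,\\
N_5(z)&=\jump{\psi(\vt)}+\sigma H(h).
\end{aligned}
\end{equation}
The fixed $C^3$-diffeomorphism $\Xi_{h_0}$ preserves the bulk regularity in \eqref{class}. Thus the $L_p$-solutions correspond exactly to those zeros $z\in\cO$ of $N$ for which $(v,\vt,h)(0)=(u_0,\theta_0,h_0)$ and $h\in L_p(J;W^{4-1/p}_p(\Sigma))$.

\section{The Linear Problem}
Let $\mu_0,\kappa_0,d_0\in C^1(\bar\Omega_i)$, $i=1,2$, be positive. Let $\ell,c,\sa_0\in C^1(\Sigma)$, where $c\ell>0$ and $\sa_0$ is positive definite on the tangent spaces. Define
\begin{align*}
L_H\vt&=\big(\kappa_0\pd_t\vt-d_0\Delta\vt,\ \jump{d_0\pd_\nu\vt}\big),\\
L_S(v,q)&=\big(\pd_tv-\dv(2\mu_0D(v))+\nabla q,\ -\jump{(2\mu_0D(v)-qI)\nu}\big).
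\end{align*}
A left subscript $0$ denotes the subspace on which all existing time traces vanish at $t=0$. In particular, $h(0)=\pd_th(0)=0$ in ${}_0\EE_h$, and $\jump{q}(0)=0$ in ${}_0\EE_q$. A bounded linear operator $K$ is \emph{causal} if, for every $a$, $z=0$ on $(0,a)$ implies $Kz=0$ on $(0,a)$. We study the operator $L:{}_0\EE\to{}_0\FF$ given by
\begin{equation}\label{L}
Lz=\big(L_S(v,q)+(Qh,0),\ \ L_H\vt-(0,\ell\pd_th),\ \ c\vt+\sigma\sa_0:\nS^2h\big),
\end{equation}
where $Q:{}_0\EE_h\to L_p(J\times\Omega)$ is an arbitrary causal operator.

\medskip\noindent
{\bf Quoted Results.} The first three statements hold on every bounded time interval. By uniqueness, their solution operators for zero initial values are causal.

\smallskip\noindent
{\bf (H)} \emph{Let $(f,g)\in L_p(J\times\Omega)\times\XX$, and let $\vt_0\in W^{2-2/p}_p(\Omega\setminus\Gamma_0)$ satisfy $\jump{\vt_0}=0$, $\jump{d_0\pd_\nu\vt_0}=g(0)$ and $\pd_\nu\vt_0|_{\pd\Omega}=0$. Then $L_H\vt=(f,g)$, $\vt(0)=\vt_0$ has a unique solution $\vt\in\EE_\vt$.}

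This is the parabolic transmission problem; see \cite[Section 6.5]{PS}. After reflection at $\Gamma_0$ it falls under \cite{DHP}. The Lopatinskii-Shapiro condition holds because both one-sided values of $d_0(\lambda\kappa_0/d_0+|\xi|^2)^{1/2}$ have positive real part.

\smallskip\noindent
{\bf (S)} \emph{Let $(f,g)\in L_p(J\times\Omega)\times\XX$, and let $v_0\in W^{2-2/p}_p(\Omega\setminus\Gamma_0)$ satisfy $\dv v_0=0$, $\jump{v_0}=0$ and $v_0|_{\pd\Omega}=0$. If $g(0)+\jump{2\mu_0D(v_0)\nu}$ is normal to $\Gamma_0$, then $L_S(v,q)=(f,g)$, $v(0)=v_0$ has a unique solution $(v,q)\in\EE_v\times\EE_q$.}

This result is also an input of \cite{PSSS}. See \cite[Chapter 8]{PS}, and Maryani and Saito \cite[Theorem 2.8]{MS} for variable viscosity and boundaries rougher than ours. For equal densities, the solvability hypothesis of \cite{MS} is just the Helmholtz decomposition on $\Omega$.

\smallskip
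For functions of $(t,s,y)\in J\times\R_+\times\Sigma$ set
\[
\cZ=\{w:\ w,\pd_tw,\pd_sw,\pd_s^2w\in L_p(J\times\R_+\times\Sigma),\ w|_{t=0}=0\}.
\]
We call $w$ \emph{caloric} if $\pd_tw=\pd_s^2w$.

\smallskip\noindent
{\bf (D)} \emph{The traces $w\mapsto w|_{s=0}$ and $w\mapsto\pd_sw|_{s=0}$ are isomorphisms from the caloric functions in $\cZ$ onto ${}_0W^{1-1/2p}_p(J;L_p(\Sigma))$ and ${}_0W^{1/2-1/2p}_p(J;L_p(\Sigma))$, respectively.}

These are the Dirichlet and Neumann problems on a half-line \cite[Chapter IV]{LSU}, with $y$ as a parameter. We write $Eg$ for the caloric function with boundary value $g$. The operator $E$ commutes with $\nS$.

\smallskip\noindent
{\bf (M)} \emph{Let $A=\omega-\tilde\sa:\nS^2$, with $\tilde\sa\in C^1(\Sigma)$ positive definite and $\omega$ large. Then $A:H^{k+2}_p(\Sigma)\to H^k_p(\Sigma)$ is an isomorphism for $k=0,1$. In $L_p(\Sigma)$ the semigroup $e^{-\tau A}$ is analytic and exponentially stable, and it has maximal $L_p$-regularity on the line.}

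See \cite[Section 6.4]{PS}. Reversing the direction of time, we see that
\begin{equation}\label{R}
A-\pd_s:\ H^1_p(\R_+;L_p(\Sigma))\cap L_p(\R_+;H^2_p(\Sigma))\to L_p(\R_+\times\Sigma)
\end{equation}
is an isomorphism, with no condition at $s=0$. Its inverse is
\[
Rf(s)=\int_0^\infty e^{-\tau A}f(s+\tau)\,d\tau .
\]

\medskip\noindent
{\bf Negligible Operators.} In each of our spaces with vanishing time traces, including $L_p$, put
\[
|z|_a=\inf\{|\tilde z|:\ \tilde z=z\text{ on }(0,a)\}.
\]
This is a quotient norm, so it makes the restrictions to $(0,a)$ a Banach space. Causal operators satisfy $|Kz|_a\le|K||z|_a$. Extend $z$ by zero to $t<0$. Then $z-z(\cdot-a)$ agrees with $z$ on $(0,a)$, and continuity of translations gives
\begin{equation}\label{small}
|z|_a\le|z-z(\cdot-a)|\to0\quad\text{as }a\to0.
\end{equation}
A causal operator $K$ is \emph{negligible} if $\sup_{|z|\le1}|Kz|_a\to0$ as $a\to0$. This property is preserved by sums and by composition with causal operators. A compact causal operator is negligible, since \eqref{small} is uniform on compact sets.

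\medskip\noindent
{\bf The Equation of Order One Half.} The operator $B$ in the next lemma is $\pd_t^{1/2}$, but we need only its definition.

\begin{lemma}\label{half}
For $h\in{}_0\EE_h$ and $w=Eh$, the functions $w$, $\nS w$, $\nS^2w$ and $\pd_sw$ belong to $\cZ$, with norms at most $C|h|_{\EE_h}$. The operator
\[
Bh=-\pd_sw|_{s=0}
\]
is bounded from ${}_0\EE_h$ to ${}_0\YY$. For $A$ as in {\rm(M)}, $A+B:{}_0\EE_h\to{}_0\YY$ is a causal isomorphism with causal inverse.
\end{lemma}

\begin{proof}
For $j\le2$ we have $\nS^jw=E\nS^jh\in\cZ$. By (D) there is a caloric $\vp\in\cZ$ with $\pd_s\vp|_{s=0}=\pd_th$. The function $\tilde w=\int_0^t\pd_s\vp\,d\tau$ satisfies $\pd_s\tilde w=\vp$ and $\pd_t\tilde w=\pd_s\vp$. It is thus a caloric element of $\cZ$ with boundary value $h$. Hence $\tilde w=w$ and $\pd_sw=\vp\in\cZ$. The traces of $\vp$ and of $\pd_s\nS w$ at $s=0$ now show that $Bh\in{}_0\YY$.

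Suppose $(A+B)h=g$. Then $(A-\pd_s)w$ is a caloric element of $\cZ$ with boundary value $g$, so it equals $Eg$. By \eqref{R},
\begin{equation}\label{formula}
w=REg,\qquad h=(REg)|_{s=0}.
\end{equation}
This proves injectivity.

Conversely, given $g\in{}_0\YY$, define $w$ and $h$ by \eqref{formula}. For $j\le2$ the operators $\nS^jR$ are bounded on $L_p$ and commute with $\pd_t$ and $\pd_s$. Therefore $\nS^jw$ and $\pd_sw=Aw-Eg$ are caloric elements of $\cZ$. By (D),
\[
h\in{}_0W^{1-1/2p}_p(J;H^2_p(\Sigma)),\qquad
\pd_th=\pd_s(\pd_sw)|_{s=0}\in{}_0W^{1/2-1/2p}_p(J;L_p(\Sigma)).
\]
Moreover, $Ah=g+\pd_sw|_{s=0}$ lies in $L_p(J;H^1_p(\Sigma))$, because $w,\nS w\in\cZ$. So $h\in L_p(J;H^3_p(\Sigma))$ by (M). Thus $h\in{}_0\EE_h$ and $(A+B)h=g$. Causality follows from that of $E$.
\end{proof}

\medskip\noindent
{\bf The Thermal Boundary Layer.} For $h\in{}_0\EE_h$ let $\Theta h\in{}_0\EE_\vt$ be the solution of $L_H\vt=(0,\ell\pd_th)$. Denote by $d_{0,i}$ and $k_i$ the traces on $\Gamma_0$ of $d_0$ and $\sqrt{\kappa_0/d_0}$, taken from $\Omega_i$, and put
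\[
\beta=\ell/(d_{0,1}k_1+d_{0,2}k_2)\in C^1(\Sigma).
\]

\begin{lemma}\label{layer}
The operator $Kh=(\Theta h)|_{\Gamma_0}+\beta Bh$ is negligible from ${}_0\EE_h$ to ${}_0\YY$.
\end{lemma}

\begin{proof}
Let $|h|_{\EE_h}\le1$, $w=Eh$ and $\vp=\pd_sw$. Then $\vp$ is caloric, and at $s=0$ we have $\vp=-Bh$ and $\pd_s\vp=\pd_th$. In the norm of $L_p((0,a)\times\R_+\times\Sigma)$, every $f\in\cZ$ satisfies
\[
|f|\le a|f|_\cZ,\qquad|\pd_sf|\le C|f|^{1/2}|\pd_s^2f|^{1/2}\le Ca^{1/2}|f|_\cZ .
\]
By Lemma \ref{half}, the functions $\vp$, $\pd_s\vp$, $\nS\vp$, $\nS^2\vp$ are therefore $O(a^{1/2})$ in this norm. Since $\nS^2\pd_s\vp=\pd_s^2\nS^2w$ is bounded, interpolation on $\Sigma$ gives $\nS\pd_s\vp=O(a^{1/4})$. In summary,
\begin{equation}\label{lower}
\vp,\ \pd_s\vp,\ \nS\vp,\ \nS^2\vp,\ \nS\pd_s\vp=O(a^{1/4}),\qquad\pd_t\vp=\pd_s^2\vp=O(1).
\end{equation}

Fix a small $\ve>0$, and choose smooth $\tilde k_i,\tilde\beta$ within $\ve$ of $k_i,\beta$ in $C^1(\Sigma)$. Near $\Gamma_0$ we use the $C^2$-coordinates $x=y+r\nu(y)$, $y\in\Gamma_0$, and we set $s(x)=\tilde k_i(y)|r|$ in $\Omega_i$. On $\Gamma_0$ we have $|\nabla s|=\tilde k_i$. Hence there is a cutoff $\eta(r)$, with $0\le\eta\le1$ and $\eta=1$ near $0$, on whose support
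$\big|\kappa_0-d_0|\nabla s|^2\big|\le C\ve$. Define
\[
\vt^\flat(t,x)=\eta(r)\,\tilde\beta(y)\,\vp(t,s(x),y).
\]
Then $\vt^\flat\in{}_0\EE_\vt$, its trace on $\Gamma_0$ is $-\tilde\beta Bh$, and
\begin{align*}
\kappa_0\pd_t\vt^\flat-d_0\Delta\vt^\flat&=\eta\tilde\beta\,(\kappa_0-d_0|\nabla s|^2)\,\pd_s^2\vp+e,\\
\jump{d_0\pd_\nu\vt^\flat}&=\tilde\beta\,(d_{0,1}\tilde k_1+d_{0,2}\tilde k_2)\,\pd_th.
\end{align*}
Here $e$ is a combination of the first five functions in \eqref{lower}, with bounded coefficients depending on $\ve$. The coefficient of $\pd_th$ is $\ell+O(\ve)$ in $C^1(\Sigma)$. The Jacobian determinant of $x\mapsto(s,y)$ is bounded away from zero, uniformly in $\ve$. So (H) yields
\[
|\Theta h-\vt^\flat|_a\le C\ve+C_\ve a^{1/4},
\]
with $C$ independent of $\ve$. Since $Kh=(\Theta h-\vt^\flat)|_{\Gamma_0}+(\beta-\tilde\beta)Bh$, a bound of the same form holds for $|Kh|_a$. Let $a\to0$ and then $\ve\to0$.
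\end{proof}

\begin{theorem}\label{linear}
There is a causal isomorphism $L_0:{}_0\EE\to{}_0\FF$ with causal inverse such that $L-L_0$ is negligible.
\end{theorem}

\begin{proof}
As $c\beta>0$, (M) applies to $A=\omega-\sigma(c\beta)^{-1}\sa_0:\nS^2$. The last component of \eqref{L} equals
\[
c(\vt-\Theta h)-c\beta(A+B)h+c(Kh+\omega\beta h).
\]
The third term is negligible, by Lemma \ref{layer} and compactness of $\EE_h\hookrightarrow\YY$. Let $L_0$ be $L$ with this term omitted. The middle block of $L_0z$ is $L_H(\vt-\Theta h)$. Hence $L_0z=f$ is solved uniquely and causally in three steps: (H) gives $\vt-\Theta h$, Lemma \ref{half} gives $h$, and (S) gives $(v,q)$.
\end{proof}

\section{Local Well-Posedness}
We can now state \cite[Theorem 6.1]{PSSS}. Below, $P_{\Gamma_0}=I-\nu\otimes\nu$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a bounded $C^{3-}$-domain, $p>n+2$ and $\sigma>0$. For $i=1,2$ let $\psi_i\in C^3(0,\infty)$ and $\mu_i,d_i\in C^2(0,\infty)$, with $\kappa_i,\mu_i,d_i>0$. Consider a closed hypersurface $\Gamma_0\subset\Omega$ and data $u_0,\theta_0$ with the following properties.
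\begin{itemize}
\item[(i)] {\bf Regularity:} $u_0,\theta_0\in W^{2-2/p}_p(\Omega\setminus\Gamma_0)$ and $\Gamma_0\in W^{4-3/p}_p$.
\item[(ii)] {\bf Compatibility:} $\dv u_0=0$ in $\Omega\setminus\Gamma_0$; $u_0=0$ and $\pd_\nu\theta_0=0$ on $\pd\Omega$; and on $\Gamma_0$,
\begin{gather*}
\jump{u_0}=0,\qquad\jump{\theta_0}=0,\qquad P_{\Gamma_0}\jump{\mu(\theta_0)D(u_0)\nu}=0,\\
\jump{\psi(\theta_0)}+\sigma H_{\Gamma_0}=0,\qquad\jump{d(\theta_0)\pd_\nu\theta_0}\in W^{2-6/p}_p(\Gamma_0).
\end{gather*}
\item[(iii)] {\bf Nondegeneracy:} $\theta_0>0$ on $\bar\Omega$ and $l(\theta_0)\neq0$ on $\Gamma_0$.
\end{itemize}
Then, for any reference surface $\Sigma$, there is $a>0$ such that \eqref{P} has exactly one $L_p$-solution on $(0,a)$ with these initial values.
\end{theorem}

In terms of the height, (i) says that $h_0\in W^{4-3/p}_p(\Sigma)\hookrightarrow C^3(\Sigma)$. It also gives $u_0,\theta_0\in C^1(\bar\Omega_i)$. We apply Section 3 with
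\begin{equation}\label{coeff}
\begin{gathered}
\mu_0=\mu(\theta_0),\qquad\kappa_0=\kappa(\theta_0),\qquad d_0=d(\theta_0),\\
\ell=l(\theta_0)\,\nu_\Sigma\cdot\nu,\qquad c=\jump{\psi'(\theta_0)},\qquad\sa_0=\sa(\cdot,h_0,\nS h_0).
\end{gathered}
\end{equation}
These coefficients are of class $C^1$, and $c\ell=l(\theta_0)^2\,\nu_\Sigma\cdot\nu/\theta_0>0$ by (iii).

\section{Proof of the Main Result}
We first show that $L$ is the derivative of $N$, up to a negligible operator.

\begin{lemma}\label{algebra}
The spaces $\XX$ and $\YY$ are Banach algebras. If $f$ is of class $C^2$ on an open set $O\subset\R^m$, then in either space the map $U\mapsto f(U)$ is of class $C^1$ on the set of those $U$ with $U(\bar J\times\Sigma)\subset O$.
\end{lemma}

\begin{proof}
By \eqref{emb}, each norm is equivalent to $|U|_\infty$ plus weighted $L_p$-norms of expressions $\delta U$. Here $\delta U=U(P)-U(P')$ is a first difference, or else $\delta U=\nS U(P)$ and $P'=P$. The product rule for $\delta$ proves the first claim.

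The second claim is local in $U$, so we may assume $f\in C^2_c(\R^m)$. For $g\in C^1_c(\R^m)$ we have
\[
\delta(g(U))=m_U\,\delta U,\qquad m_U=\int_0^1g'\big(\tau U(P)+(1-\tau)U(P')\big)\,d\tau.
\]
The factor $m_U$ is bounded and depends continuously on $U$ in the supremum norm. Hence $U\mapsto g(U)$ is continuous. Apply this to $g=f'$ in the identity
$f(U+V)-f(U)=\int_0^1f'(U+\tau V)\,d\tau\,V$.
\end{proof}

\begin{proposition}\label{nonlinear}
We have $N\in C^1(\cO,\FF)$. If $z_*\in\cO$ has initial values $(u_0,\theta_0,h_0)$, then $N'(z_*)-L:{}_0\EE\to{}_0\FF$ is negligible, for the coefficients \eqref{coeff} and a suitable causal $Q$.
\end{proposition}

\begin{proof}
Expand the derivatives in \eqref{N}. Each expression in the following table then has the form $f(U)V$, linear in the vector $V$. In the last three rows the entries are one-sided traces on $\Gamma_0$ or functions on $\Sigma$.
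\[
\begin{array}{c|l|l}
 &U&V\\ \hline
N_1&v,\nabla v,\vt,\nabla\vt,F,\nabla F,\pd_t\Psi&1,\pd_tv,\nabla^2v,\nabla q,\pd_tF,\nabla^2F\\
N_3&\text{as for }N_1&1,\pd_t\vt,\nabla^2\vt\\ \hline
N_2&y,\nu,v,\vt,F,\nabla F,h,\nS h,\nS^2h&1,\nabla v,\jump{q}\\
N_4&\text{as for }N_2&1,\nabla\vt,\pd_th\\ \hline
H(h)&y,h,\nS h&1,\nS^2h
\end{array}
\]
By \eqref{emb}--\eqref{Freg}, $U$ and $V$ are continuous affine functions of $z$, with values in the following spaces.
\begin{itemize}
\item For $N_1,N_3$: $U\in C(\bar J\times\bar\Omega_i)$ and $V\in L_p$. Here $f\in C^1$, since $\kappa,\mu',d'\in C^1$.
\item For $N_2,N_4$: $U\in\YY$ and $V\in\XX$. Here $f\in C^2$, since $\mu,d,l\in C^2$.
\item For $H(h)$: $U,V\in\YY$, and $f$ is smooth.
\end{itemize}
The only term not covered is $\jump{\psi(\vt)}$ in $N_5$, where $\vt|_{\Gamma_0}\in\YY$. With Lemma \ref{algebra} we conclude that $N\in C^1(\cO,\FF)$.

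Let $\dot U,\dot V$ be the linear parts of $U,V$, evaluated at $z\in{}_0\EE$. The derivative of $f(U)V$ at $z_*$ in the direction $z$ is
\begin{equation}\label{split}
f(U_*(0))\dot V+m\dot V+(f'(U_*)\dot U)V_*,\qquad m=f(U_*)-f(U_*(0)).
\end{equation}
The last two terms are negligible. In the bulk, their norms in $L_p((0,a)\times\Omega)$ are at most
\[
C\big(|m|_{L_\infty((0,a)\times\Omega)}+|V_*|_{L_p((0,a)\times\Omega)}\big)|z|_\EE,
\]
and the bracket tends to zero with $a$. On the interface, $U_*(0)\in C^1(\Sigma)$, so $m\in{}_0\YY$. Hence $|m\dot V|_a\le C|m|_a|z|_\EE$, and \eqref{small} applies. The last term is compact there, because $z\mapsto\dot U$ is compact into $\XX$ for $N_2,N_4$, and into $\YY$ for $H(h)$. Likewise, the derivative of $\jump{\psi(\vt)}$ differs negligibly from $c\vt$, since $\jump{\psi'(\vt_*)}-c\in{}_0\YY$.

It remains to read off the first term of \eqref{split}. At $t=0$ we have $F=I$ and $\nu_h=\nu$. Let $Qh$ collect the terms of $N_1$ that contain $\pd_t\dot F$ or $\nabla^2\dot F$. The result is then \eqref{L}, except for the term $2D(v)\nabla\mu_0$ in $L_S$. That term is bounded from ${}_0\EE_v$ to $L_\infty$, and is therefore negligible in $L_p$.
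\end{proof}

We now prove Theorem \ref{main}.

\medskip\noindent
{\bf Step 1.} \emph{There is $z_*\in\cO$ with initial values $(u_0,\theta_0,h_0)$ and $N(z_*)\in{}_0\FF$.}

The Stefan law prescribes for $\pd_th(0)$ the value
\[
h_1=\big(\jump{d_0\pd_\nu\theta_0}+l(\theta_0)\,u_0\cdot\nu\big)/\ell.
\]
On the interface, $u_0$, $\theta_0$ and $\nu$ lie in $W^{2-3/p}_p(\Sigma)\hookrightarrow C^1(\Sigma)$. By the chain rule, so do $l(\theta_0)$ and $1/\ell$. The space $W^{2-6/p}_p(\Sigma)$ is an algebra, because $2p>n+5$. Hence $h_1\in W^{2-6/p}_p(\Sigma)$ by (ii). With $\Lambda=1-\Delta_\Sigma$ put
\[
h_*(t)=h_0+(I-e^{-t\Lambda^2})\Lambda^{-2}h_1.
\]
The trace theorem for analytic semigroups \cite[Section 3.4]{PS} states that
\[
e^{-t\Lambda^2}g\in W^\gamma_p(J;L_p(\Sigma))\quad\text{if }g\in W^{4\gamma-4/p}_p(\Sigma),\ \ 1/p<\gamma<1.
\]
Apply it to $g=h_1$ with $\gamma=1/2-1/2p$, and to $g=\Lambda^{-1}h_1$ with $\gamma=1-1/2p$. This gives the required time regularity of $\pd_th_*$ and $\Lambda h_*$. Also, $h_*-h_0$ is bounded in $H^4_p(\Sigma)$. Thus $h_*\in\EE_h$, $h_*(0)=h_0$ and $\pd_th_*(0)=h_1$.

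By (ii), we can use (H) and (S) to solve
\begin{align*}
L_H\vt_*&=(0,\ \ell\pd_th_*-l(\theta_0)\,u_0\cdot\nu),&\vt_*(0)&=\theta_0,\\
L_S(v_*,q_*)&=(0,\ \sigma H_{\Gamma_0}\nu),&v_*(0)&=u_0.
\end{align*}
We fix $t_0$ so small that $z_*=(v_*,q_*,\vt_*,h_*)\in\cO$. At $t=0$, $N_2(z_*)$ and $N_4(z_*)$ vanish by construction, and $N_5(z_*)$ vanishes by (ii).

\medskip\noindent
{\bf Step 2.} \emph{The equation $N(z_*+z)=0$ has a solution on a short interval.}

Adding $z\in{}_0\EE$ to $z_*$ does not change the traces of $N$ at $t=0$. Therefore
\[
G(z)=z-L_0^{-1}N(z_*+z)
\]
is a $C^1$-map from a neighborhood of $0$ in ${}_0\EE$ into ${}_0\EE$. By Theorem \ref{linear} and Proposition \ref{nonlinear}, $G'(0)$ is negligible. Choose $\rho>0$ such that $G$ is defined and $|G'(z)-G'(0)|\le1/4$ for $|z|<5\rho$. For all small $a$ we then have
\[
|G(0)|_a\le\rho/2,\qquad|G'(z)e|_a\le|e|/2\quad\text{for }|z|<5\rho,\ e\in{}_0\EE.
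\]
The restriction of $G(z)$ to $(0,a)$ depends only on that of $z$, so $G$ acts on the ball $\{|z|_a\le\rho\}$ of restrictions. Two elements $z_1,z_2$ of this ball have extensions $\tilde z$ and $\tilde z+e$ with $|\tilde z|<2\rho$ and with $|e|<3\rho$ arbitrarily close to $|z_1-z_2|_a$. Integrating along the segment between them gives
\[
|G(z_1)-G(z_2)|_a\le\tfrac12|z_1-z_2|_a.
\]
Hence, for every small $a$, the map $G$ has exactly one fixed point in the ball. Since $L_0$ and $L_0^{-1}$ are causal, the fixed points are precisely the solutions of $N(z_*+z)=0$ on $(0,a)$. We write $(v,q,\vt,h)$ for $z_*+z$, and decrease $a$ so that $l(\vt)\ne0$ on $[0,a]\times\Gamma_0$.

\medskip\noindent
{\bf Step 3.} \emph{The height belongs to $L_p((0,a);W^{4-1/p}_p(\Sigma))$.}

For each $t\in[0,a]$, the Gibbs-Thomson law is the elliptic equation
\[
\sa(t):\nS^2h(t)=g(t):=-\sbb(t)-\jump{\psi(\vt(t))}/\sigma,
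\]
where $\sa(t),\sbb(t)$ are the coefficients in \eqref{curv} evaluated at $h(t)$. By \eqref{emb} and \eqref{hreg}, $h(t)$ is bounded in $C^{2+\alpha}(\Sigma)$, and $\sa(t),g(t)$ are bounded in $C^{1+\alpha}(\Sigma)$. Schauder theory bounds $h(t)$ in $C^{3+\alpha}(\Sigma)$, so $\sa(t)$ and $\sbb(t)$ are bounded in $C^2(\Sigma)$.

For a fixed large $\omega$, the operator $(\omega-\sa(t):\nS^2)^{-1}$ thus maps $L_p$ to $H^2_p$ and $H^2_p$ to $H^4_p$, uniformly in $t$. By interpolation it maps $W^{2-1/p}_p$ to $W^{4-1/p}_p$. Since $\vt$ and $\nabla\vt$ are bounded, the chain rule in $H^2_p(\Omega_i)$ and the trace theorem give
\[
|h(t)|_{W^{4-1/p}_p}\le C|\omega h(t)-g(t)|_{W^{2-1/p}_p}\le C\big(1+|\vt(t)|_{H^2_p(\Omega\setminus\Gamma_0)}\big).
\]
The right-hand side lies in $L_p(0,a)$. We have obtained an $L_p$-solution.

\medskip\noindent
{\bf Step 4.} \emph{The solution is unique.}

Take a second $L_p$-solution with the same initial values. Let $t_1\ge0$ be maximal such that $u$, $\theta$ and $h$ agree for the two solutions on $[0,t_1]$, and suppose $t_1<a$. At time $t_1$ the height is of class $C^3$ by Step 3, the fields $u$ and $\theta$ are of class $C^1$ up to the boundary of each phase, and (iii) holds. Once $z_*$ is given, these are the only properties of the initial values used in Sections 2 and 3, Proposition \ref{nonlinear} and Step 2.

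We may therefore take $t_1$ as the initial time and the first solution as $z_*$. Write the second solution as $z_*+z$. The equations $N_2=0$ and $N_4=0$ determine the initial values of $\jump{q}$ and $\pd_th$, so $z\in{}_0\EE$. Both $0$ and $z$ are fixed points of $G$. By \eqref{small}, both lie in the ball of Step 2 on a sufficiently short interval. Hence $z=0$ there, which contradicts the choice of $t_1$. Thus $u$, $\theta$ and $h$ agree on $[0,a]$. The momentum balance and the stress condition then determine $\nabla\pi$ and $\jump{\pi}$, and so they determine $\pi$ up to a function of $t$. \qed

\end{document}
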